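\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{On the degree of Fano--Enriques varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an ample Cartier divisor on a normal projective variety $W$ of dimension $n\geqslant 3$. Assume that $H$ has canonical Gorenstein singularities, numerically trivial canonical class and a nontrivial \'etale cover. We prove that either $W$ is a cone over $H$ or $H^n\leqslant 2^{n(n+1)/2-1}$, and that this bound is attained for every $n$. This extends the genus bound for Fano--Enriques threefolds to all dimensions. It follows from a sharp bound for the degree of log terminal weak Fano varieties, of any Picard number, carrying a suitable automorphism with isolated fixed points.
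\end{abstract}

\sloppy
\maketitle

\section{Introduction}

This paper is concerned with the following varieties.

\begin{definition}\label{def}
Let $W$ be a normal projective variety of dimension $n\geqslant 3$ and $H\subset W$ an ample prime Cartier divisor. We call $(W,H)$ a \emph{generalized Fano--Enriques variety} if
\begin{itemize}
\item $H$ has canonical Gorenstein singularities and $K_H\equiv 0$;
\item $H$ has a connected finite \'etale cover of degree $>1$;
\item $W$ is not the cone over $H$, that is, the contraction of the negative section of $\PP(\cO_H\oplus\cO_H(H))$.
\end{itemize}
The number $H^n$ is its \emph{degree}.
\end{definition}

The classical case is the one where $H$ is an Enriques surface. Its study goes back to G.~Fano \cite{Fano}. I.~Cheltsov \cite{Cheltsov} showed that such a threefold $W$ has canonical singularities, so that it is the quotient of a Gorenstein Fano threefold $X$ by an involution with finitely many fixed points. The quotients of smooth $X$ were listed in \cite{Bayle}, \cite{Sano}, and I.~Karzhemanov \cite{Karzhemanov} found those $X$ for which $-K_X$ is not very ample. The basic general result is due to Yu.~Prokhorov \cite{Prokhorov} and, for very ample $H$, to A.~L.~Knutsen, A.~F.~Lopez and R.~Mu\~noz \cite{KLM}: one has $H^3\leqslant 32$, that is, the genus $\frac12H^3+1$ is at most $17$. The first proof uses the explicit geometry of three-dimensional Mori fibrations, and the second uses Gaussian maps on Enriques surfaces.

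In higher dimensions Definition~\ref{def} allows $H$ to be an Enriques manifold or a non-simply connected Calabi--Yau manifold. The degree is bounded for each $n$ as a consequence of \cite{Birkar}, but to our knowledge its maximum was not known for any $n\geqslant 4$. We determine it.

\begin{theorem}\label{main-W}
The degree of a generalized Fano--Enriques variety of dimension $n$ satisfies
$$
H^n\leqslant 2^{\frac{n(n+1)}{2}-1}.
$$
For every $n\geqslant 3$ equality holds for a quotient of $\PP(1,1,2,4,\dots,2^{n-1})$ by an involution.
\end{theorem}

The \'etale cover changes the order of growth. Without it one may take for $H$ a general anticanonical divisor of a Gorenstein toric Fano variety, and the maximal degree of these grows doubly exponentially in $n$ (see \cite{BKN}). For $n=3,4,5$ it equals $72$, $3528$, $6523272$, whereas Theorem~\ref{main-W} gives $32$, $512$, $16384$.

We deduce Theorem~\ref{main-W} from a statement about the covering variety. It requires neither an anticanonical divisor nor a bound on the singularities.

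\begin{theorem}\label{main-X}
Let $X$ be a projective variety of dimension $n\geqslant 2$ with log terminal singularities and $-K_X$ nef and big. Let $\tau$ be an automorphism of $X$ of prime order $p$ with finitely many fixed points. Assume that $K_X$ is Cartier at these points and that $\tau$ acts on the fibres of $\omega_X$ over all of them by the same scalar. Then
$$
(-K_X)^n\leqslant 2^{\frac{n(n+1)}{2}}\ \text{ if } p\neq 3,\qquad
(-K_X)^n\leqslant \tfrac98\cdot 2^{\frac{n(n+1)}{2}}\ \text{ if } p=3.
$$
\end{theorem}

For smooth varieties the two theorems have the following consequences.

\begin{corollary}\label{cor}
\begin{enumerate}
\item A smooth weak Fano $n$-fold, $n\geqslant 2$, having an involution with only isolated fixed points has degree at most $2^{n(n+1)/2}$. This is sharp for every $n$.
\item Let $H\subset\PP^N$ be a smooth non-simply connected variety of dimension $d\geqslant 2$ with $K_H\equiv 0$ and $\deg H>2^{d(d+3)/2}$. Then every variety in $\PP^{N+1}$ with hyperplane section $H$ is a cone.
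\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{main-X} has three steps. First, a congruence modulo $p$ produces non-constant functions on the leaves of certain foliations. It follows that on a Mori fibre each Harder--Narasimhan slope of the tangent sheaf, except the last, is at most the sum of the subsequent ones (Proposition~\ref{key}). This is the source of the powers of $2$. Second, we average over several Mori fibrations in order to treat arbitrary Picard number (Lemma~\ref{average}). Third, we bound the degree in terms of the slopes by counting jets.

The use of jets to bound Fano varieties goes back to \cite{RC}. The counting argument in Lemma~\ref{base} is that of K.~Lyu and K.~Zhang \cite{LZ} and of P.~Bie and Zh.~Yu \cite[\S3]{BY}. The latter authors bound the volume by $(1+1/n)^n$ divided by the product of the normalized slopes, and find the maximal degree of $\QQ$-factorial canonical Gorenstein Fano fourfolds of Picard number one. We need a smaller constant, which we get by counting along a foliation and across it separately. Harder--Narasimhan filtrations of direct images of pluri-anticanonical sheaves are also used in \cite{Ksemi1}, \cite{Ksemi2}. The graph of a foliation along a curve, which appears in Proposition~\ref{key}, comes from \cite{BM}.

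\begin{remark}
For $n=3$ we obtain a new proof of the known inequality. For $n=4$ the extremal example is No.~7 in the list of V.~Batyrev and M.~Kreuzer \cite{BK}. We do not classify the cases of equality. For $n\geqslant 4$ the divisor $H$ in our example is singular, and we do not claim that Corollary~\ref{cor}(2) is sharp for $d\geqslant 3$.
\end{remark}

\section{Preliminaries}\label{prelim}

The ground field is $\CC$. For singularities, vanishing theorems and the Minimal Model Program we refer to \cite{KM}, \cite{BCHM}.

A curve class $\gamma$ on a smooth projective variety $Y$ is \emph{movable} if it is non-negative on effective divisors. It defines the degree $c_1(\cG)\cdot\gamma$ of a torsion free sheaf $\cG$. Harder--Narasimhan filtrations exist for this degree, and tensor products and symmetric powers of semistable sheaves are semistable modulo torsion (see \cite{GKP}). By \emph{the slopes} of $\cG$ we mean those of its Harder--Narasimhan quotients, each repeated according to the rank, in non-increasing order. We will use the following elementary fact. If a sheaf is filtered with semistable quotients, then the degree of a subsheaf of rank $\rho$ is at most the sum of the $\rho$ largest slopes of these quotients.

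A \emph{foliation} is a saturated subsheaf of $T_Y$ closed under the Lie bracket.

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]\label{CP}
If all slopes of a foliation with respect to a movable class are positive, then its leaves are algebraic, and the closure of a general leaf is rationally connected.
\end{theorem}

This applies to every term $\cF$ with positive slopes in the Harder--Narasimhan filtration of a foliation $\cG$. Indeed, the bracket $\Lambda^2\cF\to\cG/\cF$ vanishes for reasons of slope.

Until the end of Section~\ref{proof-X}, $X$ and $\tau$ are as in Theorem~\ref{main-X}, and $G:=\langle\tau\rangle$. The variety $X$ is rationally connected by \cite{Zhang}.

Choose a rational $n$-form $\omega_0$ generating $\omega_X$ at all fixed points, and let $\zeta$ be the scalar by which $\tau^*$ acts on the fibres there. The form $\omega:=\sum_{i=0}^{p-1}\zeta^{-i}(\tau^i)^*\omega_0$ is semi-invariant and still generates $\omega_X$ at the fixed points. On every birational model we take the divisor of $\omega$ as the canonical divisor. On an equivariant resolution $Y$ of $X$ we denote by $L$ the pull-back of $-K_X$. Then:
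\begin{itemize}
\item $L$ is an invariant, big and semiample $\QQ$-divisor;
\item $\Supp L$ contains no fixed points;
\item $K_Y+\lceil L\rceil$ is effective and exceptional over $X$.
\end{itemize}
The last property holds because $K_Y+L$ is the discrepancy divisor. We always choose $Y$ so that $\Supp L$ has simple normal crossings.

The absence of fixed points on $\Supp L$ is used through the following form of a classical congruence.

\begin{lemma}\label{congruence}
Let $f:Y\to Z$ be a surjective equivariant morphism to a smooth projective $G$-variety, possibly a point, and let $V$ be a general fibre. Let $M$, $M'$ be invariant integral divisors on $Y$ with $\Supp(M-M')\subset\Supp L$. Then
$$
\chi(V,M|_V)\equiv\chi(V,M'|_V)\pmod p.
$$
\end{lemma}

\begin{proof}
Let $\cG$ be a $G$-linearized coherent sheaf on a projective $G$-variety, and assume that its scheme-theoretic support $P$ has no fixed points. Then $q:P\to P/G$ is \'etale, $\cG=q^*\cG_0$ for some $\cG_0$, and $q_*\cO_P$ is a sum of $p$ torsion line bundles. Hence $\chi(\cG)=p\,\chi(\cG_0)$ is divisible by $p$. Since $Z$ is rationally connected, we have $\chi(\cO_Z)=1$, and so $Z$ has a fixed point $z$.

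Comparing both divisors with their minimum, we may assume that $M\geqslant M'$. Put $\cG:=\cO_Y(M)/\cO_Y(M')$. The difference of the two Euler characteristics is the rank of the perfect complex $Rf_*\cG$. Computing this rank at $z$ by the projection formula, we get
$$
\sum_i(-1)^i\chi\bigl(Y,\mathcal{T}or_i^{\cO_Z}(\cG,\CC_z)\bigr).
$$
Each of these sheaves is $G$-linearized and supported on $\Supp L$. Thus each term is divisible by $p$.
\end{proof}

We also need a standard variant of Fujita's semipositivity theorem.

\begin{lemma}\label{fujita}
Let $h:P\to C$ be a surjective morphism with connected fibres from a smooth projective variety to a smooth curve. Let $M$ be an integral divisor with $M\sim_{\QQ}B+\Theta-h^*\eta$. Here $\Theta$ is a semiample $\QQ$-divisor, $\eta$ is a $\QQ$-divisor on $C$, and $B$ is an effective $\QQ$-divisor whose restriction to a general fibre has simple normal crossing support and coefficients $<1$. Then all slopes of $h_*\cO_P(K_{P/C}+M)$ are at least $-\deg\eta$.
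\end{lemma}

\begin{proof}
A finite base change branched over general points keeps $P$ smooth and commutes with the direct image. So we may assume that $\deg\eta$ is an integer. Then $\eta$ is $\QQ$-linearly equivalent to an integral divisor, and after twisting $M$ we may assume that $\eta=0$. Adding to $B$ a general effective $\QQ$-divisor equivalent to $\Theta$, we may assume that $\Theta=0$. We have to show that the direct image is nef.

Pull back $M$ and $B$ to a log resolution which is an isomorphism over an open subset of $C$. This does not change the direct image. Subtracting the vertical divisor $\lfloor B\rfloor$ from $M$ and $B$ replaces the direct image by a subsheaf of the same rank, and it suffices to prove that this subsheaf is nef. Now $\cO_P(K_P+M)$ is a direct summand of the direct image of the canonical sheaf of a desingularized cyclic cover $P'$ of $P$ (see \cite[\S3]{EV}). The direct image of $\omega_{P'/C}$ on $C$ is nef by \cite{Fujita}, \cite[Theorem III]{Viehweg}.
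\end{proof}

By a \emph{model} we mean a normal projective $G$-variety $X'$, on which every invariant Weil divisor is $\QQ$-Cartier, together with an equivariant birational map $X\dashrightarrow X'$ whose inverse contracts no divisors. The quotient $X/G$ is a log terminal weak Fano variety. Applying \cite{BCHM} to it and normalizing in $\CC(X)$, we see that models exist, and that on any model the equivariant Minimal Model Program for any invariant divisor can be run and terminates.

A \emph{Mori fibration} is an equivariant contraction $g:X'\to T$ of a model, with invariant relative Picard number $1$ and $r:=n-\dim T>0$. The divisor $-K_{X'}$ is big, hence $g$-ample. A \emph{test curve} of $g$ is a general complete intersection $C$ of $r-1$ members of $|-mK_{\Phi}|$ in a general fibre $\Phi$, where $m$ is large and divisible. It can be chosen to miss any given subset of codimension $\geqslant 2$ in $X'$. The bundle $T_{X'/T}|_C$ is a subbundle of $T_{X'}|_C$ with trivial quotient.

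\begin{proposition}\label{key}
Let $C$ be a test curve of a Mori fibration $g:X'\to T$, and let $\nu_1\geqslant\dots\geqslant\nu_r$ be the slopes of $T_{X'/T}|_C$. Then
$$
\nu_{j+1}+\dots+\nu_r\geqslant 2^{-j}(-K_{X'}\cdot C)\qquad\text{for } 0\leqslant j<r.
$$
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{doubling}
\nu_j\leqslant\nu_{j+1}+\dots+\nu_r
\end{equation}
whenever $1\leqslant j<r$ and $\nu_j>\max(\nu_{j+1},0)$. This suffices. Indeed, $\sum\nu_i=-K_{X'}\cdot C>0$. If some slope were non-positive, then \eqref{doubling} would fail for the last positive one. So all slopes are positive, and \eqref{doubling} holds also when $\nu_j=\nu_{j+1}$. Thus each sum $\nu_{j+1}+\dots+\nu_r$ is at least half of the preceding one.

Fix such a $j$. The Harder--Narasimhan filtration of $T_{X'/T}$ on the generic fibre of $g$, polarized by $-K_{X'}$, is $G$-invariant. By the Mehta--Ramanathan theorem \cite{Flenner} it restricts to that of $T_{X'/T}|_C$. Let $\cF\subset T_{X'/T}$ be its saturated term of rank $j$. By Theorem~\ref{CP}, applied to the class of $C$ on a resolution, $\cF$ is a foliation with algebraic leaves. Hence there is a common equivariant resolution $Y$ of $X$ and $X'$, and an equivariant morphism $f:Y\to Z$ onto a smooth projective variety, whose general fibre $V$ is the closure of a leaf. Write $\pi:Y\to X'$, and keep the notation $\cF$ on $Y$.

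\emph{Step 1: sections on a leaf.} Let $A$ be an invariant ample divisor on $Z$. Put
$$
A':=\pi_*f^*A,\qquad R:=\pi^*A'-f^*A.
$$
The $\QQ$-divisor $R$ is invariant and $\pi$-exceptional, and it is effective by the negativity lemma. Blowing up further, we may assume that $\Supp R\cup\Supp L$ has simple normal crossings.

We choose $C$ after these data. Then $\pi$ is an isomorphism over a neighbourhood of $C$, so we regard $C$ as a curve on $Y$. The sheaf $\cF$ is a subbundle of $T_Y$ near $C$, and a general point of $C$ is a general point of $Y$. As $j<r$, the curve $C$ is not contracted by $f$. So $A'\cdot C>0$, and $A'$ is $g$-ample. Since $\pi$ maps $V$ birationally onto a subvariety of a fibre of $g$, the divisor $R|_V\sim_{\QQ}\pi^*A'|_V$ is nef and big.

For small rational $\varepsilon>0$ the divisors
$$
M_0:=\lceil\varepsilon R\rceil,\qquad M_1:=\lceil\varepsilon R+L\rceil
$$
do not depend on $\varepsilon$. The Kawamata--Viehweg vanishing theorem on $V$ and Lemma~\ref{congruence} give
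\begin{equation}\label{parity}
h^0(V,K_V+M_1|_V)\equiv h^0(V,K_V+M_0|_V)\pmod p.
\end{equation}
The left hand side is positive, because $K_Y+M_1\geqslant K_Y+\lceil L\rceil\geqslant 0$.

\emph{Step 2: the leaves through $C$.} Consider the normalization of the component of $C\times_ZY$ dominating $C$. The union of the sets $\{c\}\times(\text{local leaf through }c)$, $c\in C$, is a complex manifold of dimension $j+1$ containing the diagonal $\Gamma\simeq C$. It lifts injectively to this normalization, hence as an open subset. Resolve the singularities without changing the smooth locus. We obtain a smooth projective variety $P$ with morphisms $h:P\to C$ and $e:P\to Y$. General fibres of $h$ are general fibres of $f$, the curve $\Gamma$ is a section of $h$, and near $\Gamma$ the morphism $h$ is smooth with $T_{P/C}=e^*\cF$.

Put $\cE_i:=h_*\cO_P(K_{P/C}+e^*M_i)$ and $B_i:=M_i-\varepsilon R-iL$ for $i=0,1$. Then
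$$
e^*M_i\sim_{\QQ}e^*B_i+e^*(\varepsilon\pi^*A'+iL)-\varepsilon h^*(f^*A|_C).
$$
The middle term is semiample, since $\pi(e(P))$ lies in one fibre of $g$. By Lemma~\ref{fujita} the slopes of $\cE_i$ are at least $-\varepsilon f^*A\cdot C$. Letting $\varepsilon\to 0$, we see that $\cE_0$ and $\cE_1$ are nef.

\emph{Step 3: restriction to $\Gamma$.} Near $C$ we have $M_0=0$ and $M_1=-K_Y$. Restriction to $\Gamma$ gives a homomorphism $\cE_0\to\det\cF^*|_C$. It is zero, because the target has negative degree. So all sections of $K_V+M_0|_V$ vanish at a general point of $V$, and the right hand side of \eqref{parity} is $0$. Therefore
$$
h^0(V,K_V+M_1|_V)\geqslant p\geqslant 2.
$$

Near $\Gamma$ the line bundle $\cO_P(K_{P/C}+e^*M_1)$ equals $e^*N$, where $N:=\det(T_Y/\cF)$. In foliation charts the transition functions of $N$ are constant along the leaves. So sections of $e^*N$ can be differentiated along the fibres of $h$. Restricting the derivative to $\Gamma$, we get an $\cO_C$-linear map
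$$
\cE_1\longrightarrow(\cF^*\otimes N)|_C.
$$
This map is not zero. Otherwise the ratio of two linearly independent sections of $K_V+M_1|_V$ would have zero differential at a general point of $V$. Since $\cE_1$ is nef, the largest slope $N\cdot C-\nu_j$ of the target is non-negative. As $N\cdot C=\nu_{j+1}+\dots+\nu_r$, this proves \eqref{doubling}.
\end{proof}

\section{Proof of Theorem~\ref{main-X}}\label{proof-X}

Fix a model $X_0$ with the smallest invariant Picard number. Then no equivariant Minimal Model Program on $X_0$ contains a divisorial contraction.

Consider all Mori fibrations on models isomorphic to $X_0$ in codimension one. Their relative tangent sheaves define subspaces of the $\CC(X)$-vector space of rational vector fields. Choose among these subspaces a minimal collection $T_1,\dots,T_s$ with the same span as all of them. Thus no $T_i$ lies in the sum of the others. Let $X_i$ be the corresponding models and $C_i\subset X_i$ the test curves. On a common equivariant resolution $Y$ of $X,X_0,\dots,X_s$ put
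$$
\gamma:=\frac1s\sum_{i=1}^s\frac{[C_i]}{-K_{X_i}\cdot C_i}.
$$
This is an invariant movable class, and $L\cdot\gamma=-K_Y\cdot\gamma=1$. From now on degrees and slopes on $Y$ refer to $\gamma$.

Call a closed subset of $Y$ \emph{negligible} if its image in $X_0$ has codimension $\geqslant 2$. General $C_i$ miss any given negligible set. Hence degrees and slopes make sense for sheaves defined only outside such a set, and they do not change when $Y$ is blown up.

\begin{lemma}\label{average}
Let $\cF\subset T_Y$ be an invariant foliation of rank $j<n$ with algebraic leaves. Then $\deg(T_Y/\cF)\geqslant 2^{-j}$.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is given by an equivariant morphism $f:Y\to Z$ with $\dim Z>0$. Let $D$ be the image on $X_0$ of the pull-back of an invariant effective ample divisor on $Z$. As $-D$ is not pseudoeffective, the Minimal Model Program for $-D$ ends, after flips only, with a Mori fibration whose test curve meets $D$ positively. This curve is not contracted by $f$. So the relative tangent sheaf of this fibration is not contained in $\cF$, and therefore neither is some $T_i$.

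Let $m<s$ be the number of those $T_l$ which lie in $\cF$, and let $T_i\not\subset\cF$. Add these $T_l$ to $T_i\cap\cF$ one at a time. By minimality the rank grows at each step. Thus $\rk(T_i\cap\cF)\leqslant j-m$.

By Proposition~\ref{key} the image of $T_i|_{C_i}$ in $(T_Y/\cF)|_{C_i}$ has degree at least $2^{m-j}(-K_{X_i}\cdot C_i)$. The cokernel is a quotient of a trivial bundle, so its degree is non-negative. Likewise $(T_Y/\cF)|_{C_l}$ has non-negative degree when $T_l\subset\cF$. We conclude that
$$
\deg(T_Y/\cF)\geqslant\frac{(s-m)2^m}{s}\,2^{-j}\geqslant 2^{-j},
$$
since $(s-m)2^m\geqslant(s-m)(m+1)\geqslant s$.
\end{proof}

Let $\mu_1\geqslant\dots\geqslant\mu_n$ be the slopes of $T_Y$, so that $\sum\mu_i=1$. Let $k$ be the number of slopes equal to $\mu_n$. Put
$$
j:=n-k,\qquad t:=k\mu_n.
$$

\begin{lemma}\label{product}
All $\mu_i$ are positive, and $\;t^k\mu_1\cdots\mu_j\geqslant 2^{\frac{k(k+1)}2-\frac{n(n+1)}2}$.
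\end{lemma}

\begin{proof}
If $i<n$ and $\mu_i>\max(\mu_{i+1},0)$, then Theorem~\ref{CP} and Lemma~\ref{average} give
\begin{equation}\label{partial}
\mu_1+\dots+\mu_i\leqslant 1-2^{-i}.
\end{equation}
If some slope were non-positive, this would fail for the last positive one. So $\mu_n>0$.

Consider the non-increasing sequence
$$
(a_1,\dots,a_n):=(2^{-1},2^{-2},\dots,2^{-j},\,2^{-j}/k,\dots,2^{-j}/k),
$$
whose sum is $1$. By \eqref{partial} its partial sums are at least those of $(\mu_i)$ at every vertex of the Harder--Narasimhan polygon. By concavity the same holds for all indices. Since $1/\mu_i$ is non-decreasing, summation by parts yields
$$
\sum\log(a_i/\mu_i)\leqslant\sum(a_i-\mu_i)/\mu_i\leqslant 0.
$$
Hence $t^k\mu_1\cdots\mu_j\geqslant 2^{-jk-j(j+1)/2}$, which is the assertion.
\end{proof}

Let $\cF$ be the term of rank $j$ in the Harder--Narasimhan filtration of $T_Y$. By Theorem~\ref{CP} we may assume that it is given by an equivariant morphism $f:Y\to Z$ onto a smooth projective $k$-fold, with rationally connected general fibre. If $j=0$, then $Z=Y$.

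We may also assume that \emph{the preimage of every closed subset of codimension $\geqslant 2$ in $Z$ is negligible}. For this, take for $Z$ an equivariant resolution of the subvariety of the Chow variety of $X_0$ parametrizing the leaves, and let $Y$ dominate the equidimensional family of cycles over $Z$.

We measure slopes on $Z$ by the invariant movable class $\delta:=f_*\gamma$. By the last assumption, pulling back by $f$ preserves the degree of a torsion free sheaf. Since $f^*\Omega_Z\to\Omega_Y$ is injective,
\begin{equation}\label{omega}
\text{all slopes of }\Omega_Z\text{ are at most }-\mu_n=-t/k.
\end{equation}

Write $x_+:=\max(x,0)$. Call a number $\kappa>0$ \emph{admissible} if there is a constant $c$ such that every semistable torsion free sheaf $\cW$ on $Z$, of slope $\lambda$, satisfies
$$
h^0(Z,\cW)\leqslant\rk\cW\cdot\varphi(\lambda),\qquad\text{where }\ \varphi(\lambda):=\frac{\kappa}{k!}(\lambda+c)_+^k.
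$$
This is automatic for $\lambda<0$, as $h^0(Z,\cW)=0$ in that case.

\begin{lemma}\label{volume}
If $\kappa$ is admissible, then $(-K_X)^n\leqslant\kappa/(\mu_1\cdots\mu_j)$.
\end{lemma}

\begin{proof}
Let $m>0$ be such that $mL$ is integral, and let $\lambda_1\geqslant\lambda_2\geqslant\dots$ be the slopes of $f_*\cO_Y(mL)$. Let $\lambda_1'\geqslant\lambda_2'\geqslant\dots$ be the numbers
$$
m-\alpha_1\mu_1-\dots-\alpha_j\mu_j,\qquad\alpha\in\mathbb{Z}_{\geqslant 0}^j,
$$
in non-increasing order. We claim that
\begin{equation}\label{major}
\lambda_1+\dots+\lambda_\rho\leqslant\lambda_1'+\dots+\lambda_\rho'\qquad\text{for }\rho\leqslant\rk f_*\cO_Y(mL).
\end{equation}
By concavity it is enough to check this when $\rho$ is the rank of a term $\cW$ of the Harder--Narasimhan filtration of $f_*\cO_Y(mL)$.

Remove a negligible set, so that $\cF$ is a subbundle and $f^*\cW$ is locally free. Let $J^b$ be the bundle of $b$-jets of sections of $mL$ along the leaves of $\cF$. It is filtered with quotients $\Sym^i\cF^*\otimes\cO_Y(mL)$, $i\leqslant b$. This filtration has a refinement with semistable quotients, whose slopes are the above numbers with $\sum\alpha_i\leqslant b$. Functions on $Z$ are constant along the leaves, so taking jets defines an $\cO_Y$-linear map $f^*\cW\to J^b$. It is injective for large $b$, because a section on a general fibre of $f$ is determined by its Taylor series at a point. This proves \eqref{major}.

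The function $\varphi$ is convex, non-decreasing and non-negative. By convexity, $\varphi(\lambda_i')-\varphi(\lambda_i)\geqslant\varphi'(\lambda_i)(\lambda_i'-\lambda_i)$, where $\varphi'$ is the right derivative. Summing by parts and using \eqref{major}, we get
$$
h^0(Y,mL)\leqslant\sum_i\varphi(\lambda_i)\leqslant\sum_{\alpha\in\mathbb{Z}_{\geqslant0}^j}\varphi\Bigl(m-\sum\alpha_i\mu_i\Bigr)
=\frac{\kappa\,m^n}{n!\,\mu_1\cdots\mu_j}+O(m^{n-1}).
$$
The last equality follows by comparing the sum with the integral. Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{base}
The number $(k+1)^k/t^k$ is admissible.
\end{lemma}

\begin{proof}
Let $\cW$ be semistable of slope $\lambda\geqslant 0$. On the locus where $\cW$ is locally free, the trivial bundle $H^0(\cW)\otimes\cO_Z$ embeds into the bundle of jets of $\cW$ of large order. So it is filtered with quotients contained in $\Sym^i\Omega_Z\otimes\cW$, $i\geqslant 0$. Let $\rho_i$ be their ranks. Then $\sum\rho_i=h^0(\cW)$ and $\rho_i\leqslant\rk\cW\cdot\binom{i+k-1}{k-1}$. The total degree is zero, so \eqref{omega} gives $\sum\rho_i(\lambda-it/k)\geqslant 0$.

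Put $b:=\lfloor(k+1)\lambda/t\rfloor+1$. Then $b-k\lambda/t\geqslant b/(k+1)$, and hence
$$
\frac{b}{k+1}\,h^0(\cW)\leqslant\sum_i\rho_i(b-i)\leqslant\rk\cW\sum_{i=0}^b\binom{i+k-1}{k-1}(b-i)=\rk\cW\binom{b+k}{k+1}.
$$
Thus $h^0(\cW)/\rk\cW\leqslant\binom{b+k}{k}\leqslant(b+k)^k/k!$, as required.
\end{proof}

This estimate is good enough unless $k=2$. In that case we use the automorphism once more.

\begin{lemma}\label{plane}
If $k=2$ and $p\neq 3$, then $\delta^2\geqslant t^2/8$.
\end{lemma}

\begin{proof}
Here $Z$ is a rational surface and $\delta$ is a nef $\QQ$-divisor. By \eqref{omega} we have $-K_Z\cdot\delta\geqslant t$. If $K_Z+\frac8t\delta$ is pseudoeffective, we get the assertion by intersecting it with $\delta$.

Suppose it is not, and run the Minimal Model Program for this divisor. Since $\delta$ is nef, only $(-1)$-curves are contracted. If the result is a ruling with fibre $F$, then $\delta\cdot F<t/4$. The subsheaf $\cO_Z(-2F)\subset\Omega_Z$ then has degree $>-t/2$, contrary to \eqref{omega}. So we obtain a birational morphism $Z\to\PP^2$ such that the pull-back $\ell$ of a line satisfies $d:=\delta\cdot\ell<3t/8$.

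Write $\delta=d\ell-\sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves and $m_i\geqslant 0$. From $3d-\sum m_i\geqslant t$ we get $\sum m_i<d/3$. Hence the strict transform $\Delta$ of any irreducible plane curve of degree $a$ satisfies
\begin{equation}\label{curves}
\delta\cdot\Delta\geqslant a\Bigl(d-\sum m_i\Bigr)>\tfrac23ad>0.
\end{equation}
Apply this to the image under $\tau$ of a general member of $|\ell|$. This curve has $\delta$-degree $d$, so $a=1$. Its self-intersection is $1$, so it belongs to $|\ell|$. Thus $G$ preserves $|\ell|$, and we may take $\ell$ to be an invariant divisor.

We claim that
$$
H^0(Y,K_Y+\lceil L\rceil+f^*\ell)=H^0(\PP^2,\cO(1)).
$$
Recall that $K_Y+\lceil L\rceil$ is effective with negligible support. In particular, the left hand side contains the right hand side. Conversely, let $u$ be a rational function in the left hand side. Outside a negligible set it is a section of $f^*\ell$, and its derivative along the leaves is a homomorphism $\cF\to\cO_Y(f^*\ell)$. This homomorphism is zero, since all slopes of $\cF$ exceed $t/2>d$. So $u\in\CC(Z)$. By \eqref{curves}, for every $\Delta$ as above $f^*\Delta$ has a component which is not negligible, and such a component dominates $\Delta$. Therefore the poles of $u$ on $\PP^2$ are bounded by the chosen line. This proves the claim.

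By the Kawamata--Viehweg vanishing theorem, $\chi(Y,K_Y+\lceil L\rceil+f^*\ell)=3$. On the other hand, $Z$ is smooth and a general fibre of $f$ is rationally connected, so $Rf_*\cO_Y=\cO_Z$ by \cite[Theorem 7.1]{Kollar86}. Hence
$$
\chi(Y,K_Y+f^*\ell)=\pm\chi(Y,-f^*\ell)=\pm\chi(\PP^2,\cO(-1))=0.
$$
Lemma~\ref{congruence}, applied to the morphism from $Y$ to a point, gives $p=3$. This is a contradiction.
\end{proof}

\begin{lemma}\label{surface}
If $k=2$ and $p\neq 3$, then $8/t^2$ is admissible.
\end{lemma}

\begin{proof}
Every fibre of $f$ is negligible, so the divisor $f_*C_i$ can be moved off any given point of $Z$. As $Z$ is rational, some multiple $D=b\delta$ is an integral divisor without base points. It is big by Lemma~\ref{plane}. So a general member of $|D|$, again denoted by $D$, is smooth and connected.

Let $\cW$ be semistable of slope $\lambda\geqslant 0$, and let $\cW_i\subset\cW(-iD)$ be the subsheaf generated by global sections. It is zero for $i>\lambda/(b\delta^2)$. Otherwise $\cW_i|_D$ is a globally generated bundle of degree at most $\rk\cW\cdot b(\lambda-ib\delta^2)$. A globally generated bundle on a smooth connected curve contains a trivial subsheaf of full rank, so it satisfies $h^0\leqslant\deg+\rk$. Thus
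$$
h^0(\cW(-iD))-h^0(\cW(-(i+1)D))\leqslant h^0(\cW_i|_D)\leqslant\rk\cW\cdot\bigl(b(\lambda-ib\delta^2)+1\bigr).
$$
Summing over $i$, we get $h^0(\cW)\leqslant\rk\cW\cdot(\lambda+c)^2/(2\delta^2)$, where $c$ depends only on $b$ and $\delta^2$. It remains to apply Lemma~\ref{plane}.
\end{proof}

By Lemmas~\ref{product} and \ref{volume}, every admissible $\kappa$ satisfies
$$
(-K_X)^n\leqslant\frac{\kappa\,t^k}{2^{k(k+1)/2}}\cdot 2^{\frac{n(n+1)}2}.
$$
By Lemma~\ref{base} we may take $\kappa t^k=(k+1)^k$. If $k\neq 2$, then $(k+1)^2\leqslant 2^{k+1}$, and the fraction is at most $1$. If $k=2$, it equals $9/8$, and for $p\neq 3$ Lemma~\ref{surface} lowers it to $1$. This proves Theorem~\ref{main-X}.

\section{Proof of Theorem~\ref{main-W}}

Let $(W,H)$ be as in Definition~\ref{def}. For threefolds with a smooth Enriques section the next lemma is due to Cheltsov \cite{Cheltsov}.

\begin{lemma}\label{fano}
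The variety $W$ has canonical singularities and $K_W+H\sim_{\QQ}0$.
\end{lemma}

\begin{proof}
Since $H$ is a Cartier divisor with canonical Gorenstein singularities, $W$ is Gorenstein near $H$, and it is canonical there by inversion of adjunction. Let $\psi:W'\to W$ be the canonical modification \cite[Theorem 1.31]{Kollar13}. Thus $W'$ has canonical singularities, $K_{W'}$ is $\psi$-ample, and $\psi$ is an isomorphism near $H':=\psi^*H$.

Suppose first that $K_{W'}+H'$ is nef. Then it is semiample by the base point free theorem. We have $(K_{W'}+H')\cdot H'^{\,n-1}=0$, so every effective multiple of it is $\psi$-exceptional. Hence $K_{W'}+H'\sim_{\QQ}0$, the morphism $\psi$ is an isomorphism, and we are done.

Otherwise there is a contraction $q:W'\to T$ of a $(K_{W'}+H')$-negative extremal ray. A curve $C$ contracted by $q$ is $K_{W'}$-negative, so it is not contracted by $\psi$. Therefore
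\begin{equation}\label{length}
-K_{W'}\cdot C>H'\cdot C\geqslant 1.
\end{equation}
No such curve lies in $H'$, because $K_H\equiv 0$. As $H'$ is $q$-ample, all fibres of $q$ have dimension at most $1$.

If $q$ is birational, then $R^1q_*\cO_{W'}=R^1q_*\omega_{W'}=0$. It follows that $C\simeq\PP^1$ and that $\omega_{W'}\otimes\cO_C$ modulo torsion has no $H^1$. The curve $C$ meets $H'$, so $K_{W'}$ is Cartier at its generic point. We get $K_{W'}\cdot C\geqslant-1$, contrary to \eqref{length}.

So a general fibre of $q$ is $\PP^1$, and by \eqref{length} it meets $H'$ once. The finite birational morphism $H'\to T$ is an isomorphism. Since $R^1q_*\cO_{W'}=0$, the sheaf $\cE:=q_*\cO_{W'}(H')$ is an extension of $\cO_H(H)$ by $\cO_H$, and $\cO_{W'}(H')$ is $q$-generated. The resulting morphism $W'\to\PP(\cE)$ is finite and birational, hence an isomorphism. The extension splits, because $H^1(H,\cO_H(-H))=0$. Thus $W$ is the cone over $H$, which was excluded.
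\end{proof}

\begin{lemma}\label{cover}
There is a finite Galois cover $\pi:X\to W$ of degree $>1$, with $X$ a normal variety, which is \'etale in codimension one and near $H$, and satisfies $K_X+\pi^*H\sim 0$.
\end{lemma}

\begin{proof}
If $K_W+H\not\sim 0$, take the cyclic cover defined by this torsion class, which is Cartier near $H$.

Suppose that $K_W+H\sim 0$. A nontrivial connected Galois \'etale cover of $H$ extends to a small neighbourhood $U$ of $H$ in the classical topology. Embed $W$ by a multiple of $H$. Since $n\geqslant 3$, the Lefschetz theorem for quasi-projective varieties \cite[Part II, 1.2]{GM} allows us to choose $U$ so that $\pi_1(U\cap W_{\mathrm{reg}})\to\pi_1(W_{\mathrm{reg}})$ is an isomorphism. So the cover extends to $W_{\mathrm{reg}}$. Let $X$ be the normalization of $W$ in it. By normality, over $U$ it agrees with the \'etale cover we started from.
\end{proof}

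By Lemmas~\ref{fano} and \ref{cover}, $X$ is a Fano variety with canonical Gorenstein singularities. Let $\tau$ be an element of prime order $p$ in the Galois group. It has no fixed points on the ample divisor $S:=\pi^*H$, so its fixed locus is finite. The $n$-form with divisor $-S$ is semi-invariant and generates $\omega_X$ at the fixed points. Thus Theorem~\ref{main-X} applies, and
$$
H^n\leqslant\frac{(-K_X)^n}{p}\leqslant\max\Bigl(\frac12,\frac38\Bigr)\cdot 2^{\frac{n(n+1)}2}=2^{\frac{n(n+1)}2-1}.
$$

It remains to give the example. Let $X:=\PP(1,1,2,4,\dots,2^{n-1})$, with coordinates of degrees $\deg x_0=1$ and $\deg x_i=2^{i-1}$ for $1\leqslant i\leqslant n$. The sheaf $\cO_X(-K_X)=\cO_X(2^n)$ is invertible, and
$$
(-K_X)^n=2^{n^2}/2^{n(n-1)/2}=2^{n(n+1)/2}.
$$
Consider the involution
$$
\tau:[x_0:x_1:\dots:x_n]\mapsto[x_0:-x_1:\dots:-x_n].
$$
At a fixed point it acts on the coordinates as some $\xi\in\CC^*$. If $x_i\neq 0$ there, then $\xi$ has order exactly $2^i$. Hence the fixed points are the $n+1$ coordinate points, and $\tau$ acts freely on the invariant anticanonical divisor
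$$
S:\quad x_0^{2^n}+x_1^{2^n}+x_2^{2^{n-1}}+\dots+x_n^2=0.
$$
This hypersurface is quasismooth and $K_S\sim 0$, so its singularities are canonical and Gorenstein. Put $W:=X/\tau$ and $H:=S/\tau$. Then $H$ is an ample Cartier divisor satisfying the first two conditions of Definition~\ref{def}. The variety $W$ is unirational and $H$ is not, so $W$ is not a cone over $H$. Finally, $H^n=\frac12(-K_X)^n$. This finishes the proof of Theorem~\ref{main-W}.

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) At an isolated fixed point an involution of a smooth variety acts on the canonical bundle by $(-1)^n$, so Theorem~\ref{main-X} applies. For sharpness put $Y_1:=\PP^1$ and $Y_n:=\PP(\cO\oplus\cO(-K_{Y_{n-1}}))$. Then $-K_{Y_n}$ is twice the tautological class. So it is nef, and $(-K_{Y_n})^n=2^n(-K_{Y_{n-1}})^{n-1}=2^{n(n+1)/2}$. An involution of $Y_{n-1}$ with isolated fixed points can be linearized on the anticanonical bundle so that it acts by $-1$ over all of them. This gives an involution of $Y_n$ with isolated fixed points.

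(2) The group $\pi_1(H)$ is virtually abelian by \cite{Beauville}, so $H$ has a nontrivial finite \'etale cover. A variety with hyperplane section $H$ is smooth along $H$. By Theorem~\ref{main-W} with $n=d+1$, its normalization is the cone over $H$. The rulings of this cone map to lines through one point.
\end{proof}

\end{document}
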